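# Algebras of the double powerlocale beyond local compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawai proved that the algebras of the double powerlocale on continuous domains are dual to locally compact locales. We determine the algebras on all locales: they are the localic distributive lattices satisfying two covering conditions on finite meets, and their homomorphisms are the lattice homomorphisms. We then extend the duality to a class of carriers that includes all locally compact locales, all quasi-Polish spaces and all complete metric spaces. The regular locales occurring in this duality are exactly the regular locally $k_\omega$ spaces. Without regularity, spatiality can fail completely: there is a nontrivial quasi-Polish algebra whose dual locale has no points.

## 1. Introduction

Write $P_L$, $P_U$ and $\mathbb P$ for the lower, upper and double powerlocale monads, and $\Sigma D$ for a dcpo $D$ with its Scott topology.

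### Known results

Kawai [9, §§3.4–3.6], confirming conjectures of Vickers [14], determined the algebras of these monads on continuous domains. He works with coalgebras on the dual category of proximity posets. The three kinds of algebra are the continuous lattices, the continuous meet-semilattices and the continuous frames. In particular:

> The $\mathbb P$-algebras on continuous domains are dually equivalent to locally compact locales.

The same conclusion holds for locally compact carriers, by Taylor's monadicity theorem [13] and Vickers's description of $\mathbb P$ as a double exponential [16]. This is the widest class of carriers for which I know an earlier duality of this kind.

Beyond local compactness, Schalk [12] identified the algebras of the lower power space with the sober join-semilattices. Johnstone [7] studied Vietoris algebras as localic semilattices. Escardó [4] characterised the $P_U$-algebras as the injectives over perfect embeddings. De Brecht and Kawai [2] studied all three monads on quasi-Polish spaces.

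### New results

Order locale maps by $f\le g$ iff $f^*\le g^*$. A locale $A$ *has finite meets* if every poset $\mathbf{Loc}(Z,A)$ has finite meets and precomposition preserves them. These meets are then given by maps $m_n:A^n\to A$. Finite joins $j_n$ are defined likewise. We call $A$ a *localic distributive lattice* if it has both and every $\mathbf{Loc}(Z,A)$ is distributive.

If $A$ has finite meets, define for opens $u,v$
$$v\prec u\iff v^n\le m_n^*u\quad\text{for all } n\ge0,$$
where $v^n=v\times\dots\times v$. Informally, all finite meets of points of $v$ lie in $u$. Consider two conditions.

- **(S1)** $u=\bigvee\{v: v\prec u\}$ for every open $u$.
- **(S2)** If $v\prec\bigvee_i u_i$, then $v$ belongs to the least down-set of $\Omega A$ that is closed under directed joins and contains every $w$ with $w\prec u_i$ for some $i$.

**Theorem A.** On the category of all locales:

1. The $P_U$-algebras are the locales with finite meets that satisfy (S1) and (S2). Their homomorphisms are the maps preserving finite meets.
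2. The $\mathbb P$-algebras are the localic distributive lattices that satisfy (S1) and (S2). Their homomorphisms are the maps preserving finite meets and finite joins.

On continuous domains both conditions are automatic, which recovers Kawai's theorem (Corollary 4).

Let $\mathcal C$ be the class of retracts of limits of sequences $Y_0\leftarrow Y_1\leftarrow\cdots$ of locally compact locales. By Lemma 6 it contains all $G_\delta$ subspaces of locally compact sober spaces. These are the LCS-complete spaces of [3], and they include all quasi-Polish spaces and all complete metric spaces.

Following Taylor [13], call a sublocale $i:X\hookrightarrow Z$ *$\Sigma$-split* if $i^*$ has a Scott-continuous section. Let $\mathcal D$ be the full subcategory of $\mathbf{Loc}$ consisting of the $\Sigma$-split sublocales of colimits of sequences $Z_0\to Z_1\to\cdots$ of locally compact locales.

**Theorem B.** The category of $\mathbb P$-algebras with carrier in $\mathcal C$ is dually equivalent to $\mathcal D$. An algebra $A$ corresponds to the locale $X$ with $\Omega X=\operatorname{pt}A$, and $A\cong\Sigma\,\Omega X$.

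A *$k_\omega$ space* is a Hausdorff space that is the topological colimit of an increasing sequence of compact subspaces. A Hausdorff space is *locally $k_\omega$* if every point has an open $k_\omega$ neighbourhood [6].

**Theorem C.** A regular locale belongs to $\mathcal D$ if and only if it is spatial and locally $k_\omega$.

**Theorem D.** There is a quasi-Polish $\mathbb P$-algebra whose dual locale is nontrivial and has no points.

The locale in Theorem D receives no map from a nontrivial locally compact locale. It is therefore not a colimit of locally compact locales, and the $\Sigma$-split sublocales cannot be omitted from the definition of $\mathcal D$. Example 10 shows that the sequences in the definition of $\mathcal C$ cannot be replaced by arbitrary codirected diagrams.

**Foundations.** The proof of Theorem A uses neither excluded middle nor choice. Theorems B–D are proved in ZFC. The improvement on [9] is in mathematical scope; I do not claim that the proofs are predicative.

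## 2. Conventions and quoted facts

The frames $\Omega P_LA$, $\Omega P_UA$ and $\Omega\mathbb PA$ are free on $\Omega A$ regarded as a suplattice, a preframe and a dcpo, respectively. We write $\Diamond u$ and $\Box u$ for the generators of the first two. The units satisfy $\eta^*\Diamond u=u$ and $\eta^*\Box u=u$.

Thus maps from $Z$ into these three locales are suplattice, preframe and dcpo maps $\Omega A\to\Omega Z$. With pointwise operations, $P_LA$ has finite joins, $P_UA$ has finite meets, and $\mathbb PA$ is a localic distributive lattice.

Retracts inherit finite joins and meets: if $rs=\mathrm{id}$, the join of maps $f_i$ is $r\circ\bigvee_i sf_i$, and dually. We also use that $\Omega(A^n)$ is the $n$-fold suplattice tensor power of $\Omega A$. Sober spaces are identified with spatial locales.

We quote the following results.

**(F1)** $P_L$ and $P_U$ are monads of Kock–Zöberlein type [10, 15]. For either monad $T$, a map $a:TA\to A$ is an algebra structure iff $a\eta=\mathrm{id}$. There is at most one such map, and retracts of algebras are algebras. A $P_U$-structure $\alpha$ satisfies $\eta\alpha\le\mathrm{id}$, so it is right adjoint to $\eta$.

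**(F2)** $\mathbb P$ is the composite monad $P_LP_U$ for a distributive law [8, 16]. By Beck's theory [1], $P_L$ therefore lifts to $P_U$-algebras. If $A$ is a $P_U$-algebra, then $P_LA$ is a $\mathbb P$-algebra and $\eta:A\to P_LA$ is a $P_U$-homomorphism. A $\mathbb P$-algebra is a $P_U$-algebra with a $P_L$-structure that is a $P_U$-homomorphism. A $\mathbb P$-homomorphism is a homomorphism for both monads.

**(F3)** $\Omega P_UA$ is the lattice of Scott-closed subsets of $\Omega A$, meaning down-sets closed under directed joins, with $\Box v={\downarrow}v$ [11]. Hence it is also the free suplattice on the dcpo $\Omega A$.

**(F4)** If $Y$ is locally compact, then $\mathbb PY\cong\Sigma M$ for a continuous frame $M$ [16].

**(F5)** The limit of a sequence of nonempty compact sober spaces is nonempty [5, Ch. 0, Theorem 2.2.20].

**(F6)** Let $\mathbf KY$ be the space of compact saturated subsets of $Y$, with basic opens $\{K:K\subseteq O\}$. Let $\mathbf AY$ be the space of closed subsets with the lower Vietoris topology. If $Y$ is quasi-Polish, then so are $\mathbf KY$ and $\mathbf AY$, and as locales they are $P_UY$ and $P_LY$ [2, §§1, 3, 4]. Retracts of quasi-Polish spaces are quasi-Polish, being $\mathbf\Pi^0_2$ subspaces.

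## 3. Algebras on arbitrary locales

The first lemma is the localic form of Schalk's result and is not claimed as new. We prove it because its last assertion is needed later.

**Lemma 1.** A locale is a $P_L$-algebra iff it has finite joins. The homomorphisms are the maps preserving finite joins. For any $A$, the maps $e_n=\bigvee_i\eta\pi_i:A^n\to P_LA$ are jointly epic, and so are the maps $e_n\times e_k$.

*Proof.* Define suplattice maps $\theta_n:\Omega(A^n)\to\Omega P_LA$ by
$$\theta_n(v_1\times\dots\times v_n)=\Diamond v_1\wedge\dots\wedge\Diamond v_n.$$
For $f:\{1,\dots,k\}\to\{1,\dots,n\}$ put $\pi_f=\langle\pi_{f(1)},\dots,\pi_{f(k)}\rangle:A^n\to A^k$. Since $e_n^*\Diamond v=\bigvee_i\pi_i^*v$, distributivity gives
$$e_n^*\theta_k=\bigvee_f\pi_f^*.\tag{1}$$

Let $R=v_1\times\dots\times v_k$. Then $\pi_f^*R$ is a rectangle whose $f(i)$-th side is below $v_i$. Hence $\theta_n\pi_f^*R\le\theta_kR$, with equality when $f$ is the identity. The opens $\theta_kR$ form a base, so
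$$\bigvee_n\theta_ne_n^*=\mathrm{id}.$$
This identity and its tensor square prove the last assertion.

A $P_L$-algebra has finite joins because it is a retract of $P_LA$. Conversely, suppose $A$ has finite joins, and put $\beta^*=\bigvee_k\theta_kj_k^*$. By (1),
$$e_n^*\beta^*=\bigvee_{k,f}(j_k\pi_f)^*=j_n^*,$$
because $j_k\pi_f\le j_n$, with equality when $f$ is the identity. The $e_n^*$ are jointly injective frame homomorphisms, so $\beta^*$ is a frame homomorphism. Finally $\beta\eta=\beta e_1=\mathrm{id}$, so $\beta$ is the algebra structure.

For a map $h$ between algebras, $h\beta=\beta\circ P_Lh$ holds iff it holds after composing with every $e_n$. This says that $hj_n=j_nh^n$ for all $n$. ∎

Let $d_n:(P_UA)^n\to P_UA$ be the $n$-ary meet, so that $d_n^*\Box v=(\Box v)^n$. The next lemma is a point-free substitute for Wilker's condition, which splits a compact set along a finite open cover (see [3]). It holds for every locale.

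**Lemma 2.** If $O\in\Omega P_UA$ and $\Box w_1\times\dots\times\Box w_n\le d_n^*O$, then $\Box(w_1\vee\dots\vee w_n)\le O$.

*Proof.* The assignment $(w_1,\dots,w_n)\mapsto\Box(w_1\vee\dots\vee w_n)$ is Scott-continuous in each variable. By (F3) it extends to a suplattice map $\rho:\Omega((P_UA)^n)\to\Omega P_UA$ with
$$\rho(\Box w_1\times\dots\times\Box w_n)=\Box(w_1\vee\dots\vee w_n).$$
We have $\rho d_n^*\Box v\le\Box v$ for all $v$. The opens $\Box v$ form a base, so $\rho d_n^*\le\mathrm{id}$. Apply $\rho$ to the hypothesis. ∎

**Lemma 3.** A $P_U$-algebra $(A,\alpha)$ has finite meets, and $\Box v\le\alpha^*u$ iff $v\prec u$.

*Proof.* As a retract of $P_UA$, the locale $A$ has finite meets. The right adjoint $\alpha$ preserves them, so
$$\alpha d_n=m_n\alpha^n,\qquad m_n=\alpha d_n\eta^n.\tag{2}$$
If $\Box v\le\alpha^*u$, applying $(d_n\eta^n)^*$ gives $v^n\le m_n^*u$.

Conversely, let $v\prec u$. We have
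$$v=\eta^*\alpha^*v=\bigvee\{w:\Box w\le\alpha^*v\}.$$
For finitely many such opens $w_1,\dots,w_n$,
$$\Box w_1\times\dots\times\Box w_n\le(\alpha^n)^*(v^n)\le(\alpha^n)^*m_n^*u=d_n^*\alpha^*u.$$
Lemma 2 gives $\Box(w_1\vee\dots\vee w_n)\le\alpha^*u$. Since $\Box$ preserves directed joins, $\Box v\le\alpha^*u$. ∎

**Proof of Theorem A(1).** Suppose $A$ has finite meets, and put $\phi(u)=\{v:v\prec u\}$. This set is Scott-closed, since $v\mapsto v^n$ preserves directed joins. By (F3) we obtain a map $\phi:\Omega A\to\Omega P_UA$, and it preserves finite meets.

Condition (S2) says exactly that $\phi$ preserves joins. Condition (S1) says exactly that $\eta^*\phi=\mathrm{id}$. If both hold, $\phi$ defines an algebra structure by (F1). Conversely, any algebra structure has $\alpha^*=\phi$ by Lemma 3, so both conditions hold.

Homomorphisms preserve finite meets by (2) and the naturality of $d_n\eta^n$. Now let $h:A\to B$ be a map between algebras that preserves finite meets. Then $w\prec u$ implies $h^*w\prec h^*u$. By Lemma 3,
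$$(P_Uh)^*\alpha_B^*u=\bigvee_{w\prec u}\Box h^*w\le\alpha_A^*h^*u.$$
Thus $\alpha_B\circ P_Uh\le h\alpha_A$. The reverse inequality follows from
$$h\alpha_A=\alpha_B\circ P_Uh\circ\eta\alpha_A\le\alpha_B\circ P_Uh.\qquad∎$$

**Proof of Theorem A(2).** The description of homomorphisms follows from (F2), Lemma 1 and part (1).

A $\mathbb P$-algebra $A$ has finite joins and meets and satisfies (S1) and (S2). Its structure map $\mathbb PA\to A$ is a lattice homomorphism with a section. Since $\mathbb PA$ is distributive, so is $A$.

Conversely, let $A$ be a localic distributive lattice satisfying (S1) and (S2). It is a $P_U$-algebra, and it has a $P_L$-structure $\beta$. By (F2) and part (1), it suffices to show that $\beta$ preserves finite meets.

By (F2), $P_LA$ is a $\mathbb P$-algebra, hence distributive, and $\eta:A\to P_LA$ preserves finite meets. In particular $\beta(\top)=\beta\eta(\top)=\top$. The map $\beta$ also preserves finite joins. Writing $x_i,y_j$ for the projections $A^n\times A^k\to A$, we get
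$$\beta\Big(\bigvee_i\eta x_i\wedge\bigvee_j\eta y_j\Big)=\beta\Big(\bigvee_{i,j}\eta(x_i\wedge y_j)\Big)=\bigvee_{i,j}(x_i\wedge y_j)=\beta\Big(\bigvee_i\eta x_i\Big)\wedge\beta\Big(\bigvee_j\eta y_j\Big).$$
So $\beta$ preserves binary meets after composition with each $e_n\times e_k$. These maps are jointly epic by Lemma 1. ∎

**Corollary 4 (Kawai).** For a continuous dcpo $D$, the locale $\Sigma D$ is a $\mathbb P$-algebra iff $D$ is a frame. The homomorphisms between such algebras are the frame homomorphisms.

*Proof.* For continuous dcpos, $(\Sigma D)^n=\Sigma(D^n)$, and locale maps are the Scott-continuous functions. Finite meets and joins are Scott-continuous when they exist. It remains to check (S1) and (S2) when $D$ has finite meets.

Let $u$ be open and $a_1\wedge\dots\wedge a_n\in u$. The open set $\bigcup_j\{x:a_j\ll x\}$ is contained in the filter ${\uparrow}\bigwedge_ja_j\subseteq u$, so it is $\prec u$. The case $n=1$ gives (S1).

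Any open $v$ is the directed union of these sets, with the $a_j$ ranging over $v$. If $v\prec\bigcup_iu_i$, each such $\bigwedge_ja_j$ belongs to some $u_i$. This gives (S2). ∎

## 4. The duality

The points of a locale form a dcpo, and locale maps preserve directed joins of points. Hence $\operatorname{pt}A$ is a frame for every $\mathbb P$-algebra $A$, and $\mathbb P$-homomorphisms induce frame homomorphisms.

The next two lemmas are standard in nature; we include their proofs.

**Lemma 5.** $\mathbb P$ preserves limits of sequences.

*Proof.* The free-frame functor on dcpos preserves colimits. So it suffices to show that the dcpo colimit $D$ of a sequence of frames $L_n$ is also their frame colimit.

The category of dcpos is cocomplete and cartesian closed, so $D^k=\operatorname{colim}_nL_n^k$. Hence $D$ inherits Scott-continuous operations $0,1,\wedge,\vee$ satisfying the distributive lattice equations.

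No proper sub-dcpo of $D$ contains the images of all the $L_n$, so $0\le x\le1$ throughout $D$. Monotonicity gives $x\wedge y\le x\wedge 1=x$. If $z\le x,y$, it also gives $z=z\wedge z\le x\wedge y$. Thus $\wedge$ is the meet of the dcpo order, and dually $\vee$ is the join. So $D$ is a frame.

A cocone of frame homomorphisms induces a dcpo map on $D$. This map preserves the operations because each $D^k$ is a colimit. ∎

**Lemma 6.** The limit $Y$ of a sequence $f_n:Y_{n+1}\to Y_n$ of locally compact locales is spatial.

*Proof.* Each $Y_n$ is a locally compact sober space. Let $p_n:Y\to Y_n$ be the projections. The opens $p_n^*a$ form a base of $Y$.

Suppose $v\not\le u$ in $\Omega Y$. Put $u_n=(p_n)_*u$ and $C_n=Y_n\setminus u_n$. Then $u$ is the increasing join of the $p_n^*u_n$. Since $u_n=(f_n)_*u_{n+1}$, the set $C_n$ is the closure of $f_n(C_{n+1})$.

Choose $k$ and $a$ with $p_k^*a\le v$ and $p_k^*a\not\le u$. Then $a$ meets $C_k$. For $n\ge k$, recursively choose compact saturated sets $Q_n$ whose interiors meet $C_n$, with $Q_k\subseteq a$ and $Q_{n+1}\subseteq f_n^{-1}(\operatorname{int}Q_n)$.

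The sets $Q_n\cap C_n$ form an inverse sequence of nonempty compact sober spaces. By (F5) there is a point of $Y$ whose $n$-th coordinate lies in $Q_n\cap C_n$ for all $n\ge k$. This point lies in $v$ and not in $u$. ∎

Applied to a decreasing sequence of open subspaces, this shows that every LCS-complete space belongs to $\mathcal C$.

The next argument adapts one that de Brecht and Kawai use for upper powerspaces [2, §4].

**Lemma 7.** Let $A$ be a spatial $P_U$-algebra, and let $y_n\to x$ be a convergent sequence in $A$. There is an increasing sequence $(z_n)$ with join $x$ such that $z_n\le y_m$ whenever $m\ge n$.

*Proof.* The set $\{x\}\cup\{y_m:m\ge n\}$ is compact. Its open neighbourhoods form a Scott-open filter, that is, a point $k_n$ of $P_UA$. The points $k_n$ increase, their join is $\eta x$, and $k_n\le\eta y_m$ for $m\ge n$. Put $z_n=\alpha k_n$. ∎

**Lemma 8.** Let $M$ be the limit of a sequence $r_n:M_{n+1}\to M_n$ of continuous frames and frame homomorphisms. Then:

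1. $\Sigma M$ is sober and is the localic limit of the $\Sigma M_n$. It is a $\mathbb P$-algebra, and its finite powers are spatial.
2. Every element of $M$ is a directed join of elements that have countable neighbourhood bases in $\Sigma M$.

*Proof.* Let $T$ be the localic limit of the $\Sigma M_n$. It is a $\mathbb P$-algebra by Corollary 4, since limits of algebras are algebras. By Lemma 6, $T$ and its finite powers are spatial. Thus $T$ is the set $M$ with the limit topology. We prove (2) for $T$ and then show that $T$ carries the Scott topology.

Fix $x=(x_n)\in M$. Call a sequence $b=(b_n)$ *admissible* if $b_n\ll x_n$ and $b_n\ll r_nb_{n+1}$ for all $n$. Any sequence $a_n\ll x_n$ is dominated by an admissible one. To see this, start with $b_0=a_0$. Given $b_n\ll x_n$, interpolation and Scott continuity of $r_n$ provide $e\ll x_{n+1}$ with $b_n\ll r_ne$. Put $b_{n+1}=e\vee a_{n+1}$.

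Write $r_{nm}:M_m\to M_n$ for the composite maps. For admissible $b$, define $x^b\in M$ by
$$x^b_n=\bigvee_{m\ge n}r_{nm}b_m.$$
By the preceding paragraph, the $x^b$ form a directed family with join $x$.

The sets $W_m=\{y:b_m\ll y_m\}$ are decreasing open neighbourhoods of $x^b$. They form a base at $x^b$. Indeed, if $x^b_n$ lies in an open set $O$ of $\Sigma M_n$, then some $r_{nm}b_m$ lies in $O$, and then $y_n\in O$ for all $y\in W_m$. This proves (2) for $T$.

Now let $U\ni x$ be Scott-open, and choose $b$ with $x^b\in U$. Suppose no $W_m$ is contained in $U$, and pick $y_m\in W_m\setminus U$. Then $y_m\to x^b$. Lemma 7 gives some $z_n\in U$ with $z_n\le y_n$, a contradiction. Hence $x\in W_m\subseteq U$ for some $m$, and $U$ is open in $T$. Conversely, the opens of a sober space are always Scott-open. ∎

**Lemma 9.** Let $M$ be as in Lemma 8, and let the locale $A$ be a retract of $\Sigma M$. Then $A\in\mathcal C$, its finite powers are spatial, and $A=\Sigma(\operatorname{pt}A)$. If the lattice $\operatorname{pt}A$ is distributive, then $A$ is a $\mathbb P$-algebra.

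*Proof.* Let $q:\Sigma M\to A$ have section $s$. By Lemma 8, $A\in\mathcal C$, and the finite powers of $A$ are spatial because they are retracts of spatial locales.

If $U\subseteq\operatorname{pt}A$ is Scott-open, then so is $q^{-1}U$. Hence $U=s^{-1}q^{-1}U$ is open in $A$.

As a retract of $\Sigma M$, the locale $A$ is a $P_U$-algebra with finite joins. Since $A^3$ is spatial, distributivity can be checked on points. Apply Theorem A. ∎

**Proof of Theorem B.** Let $(A,\gamma)$ be a $\mathbb P$-algebra in $\mathcal C$. Choose $r:Y\to A$ with section $i$, where $Y=\lim Y_n$ and the $Y_n$ are locally compact.

By Lemma 5, (F4) and Lemma 8, we have $\mathbb PY=\Sigma M$, where $M$ is the limit of a sequence of continuous frames and frame homomorphisms. The $\mathbb P$-homomorphism
$$q=\gamma\circ\mathbb Pr:\Sigma M\to A$$
has the section $s=\mathbb Pi\circ\eta$. By Lemma 9, $A=\Sigma L$ with $L=\operatorname{pt}A$.

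On points, $q:M\to L$ is a frame homomorphism with a Scott-continuous section. The frame $M$ is the frame of a colimit of a sequence of locally compact locales. Thus the locale with frame $L$ belongs to $\mathcal D$.

Conversely, let $X\in\mathcal D$. Then $\Sigma\,\Omega X$ is a topological retract of some such $\Sigma M$, so it is sober. By Lemma 9 it is a $\mathbb P$-algebra in $\mathcal C$, and its frame of points is $\Omega X$.

The functor $\operatorname{pt}$ is faithful on these algebras because they are spatial. To see that it is full, let $h:\operatorname{pt}A\to\operatorname{pt}B$ be a frame homomorphism. It is Scott-continuous, so it is a locale map $A\to B$. It preserves the localic lattice operations because the finite powers of $A$ are spatial. By Theorem A it is a $\mathbb P$-homomorphism. ∎

Lemma 9 and Theorem B also give a description by retracts, in the spirit of [9]:

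> **(R)** A locale $X$ belongs to $\mathcal D$ iff $\Omega X$ is a Scott-continuous retract of the limit of a sequence of continuous frames and frame homomorphisms.

**Example 10.** Let $A$ be the codirected limit of the algebras $\Sigma\,\Omega K$, where $K$ ranges over the countable compact subsets of $I=[0,1]$. Since $I$ is a sequential space, $\operatorname{pt}A=\Omega I$.

The singleton $\{I\}$ is Scott-open in $\Omega I$. However, any open of $A$ that contains the point $I$ contains all open supersets of some countable compact set. So the identity of $\Omega I$ is not induced by a locale map $A\to\Sigma\,\Omega I$. Thus $\operatorname{pt}$ is not full on codirected limits of continuous frames.

## 5. Regular locales: proof of Theorem C

**Sufficiency.** Let $X$ be covered by open $k_\omega$ subspaces $U_i=\operatorname{colim}_nK_{i,n}$. Then
$$\prod_i\Omega U_i=\lim_n\Omega\Big(\coprod_iK_{i,n}\Big)$$
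is the limit of a sequence of continuous frames. The maps $u\mapsto(u\cap U_i)_i$ and $(u_i)_i\mapsto\bigcup_iu_i$ exhibit $\Omega X$ as a Scott-continuous retract of it. Apply (R).

**Necessity.** Let $X\in\mathcal D$ be regular, and put $L=\Omega X$. For a set $K$ of points of $X$, let $[K]$ be the set of those $a\in L$ that contain every point of $K$.

*Step 1. If $U\subseteq L$ is Scott-open and $x\in U$, there is a compact set $K$ of points with $x\in[K]\subseteq U$.*

By (S1) for the algebra $\Sigma L$, there is a Scott-open $V\ni x$ all of whose finite meets lie in $U$. Let $S$ be the set of prime filters of $L$ that contain $V$. It is compact in the Stone spectrum of $L$, being an intersection of compact open sets.

Write $b\Subset a$ if $\neg b\vee a=1$. By regularity, each $a$ is the directed join of the elements $b\Subset a$.

For $\mathfrak p\in S$, put $c_{\mathfrak p}=\bigvee(L\setminus\mathfrak p)$. This is a directed join of elements outside $V$. Hence $c_{\mathfrak p}\notin V$, and in particular $c_{\mathfrak p}\ne1$. For $a\in L$ the following are equivalent:

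- (i) $a\not\le c_{\mathfrak p}$;
- (ii) some $b\Subset a$ belongs to $\mathfrak p$;
- (iii) $a\vee c_{\mathfrak p}=1$.

Regularity gives (i)⇒(ii). If $b\in\mathfrak p$, then $\neg b\notin\mathfrak p$, so $\neg b\le c_{\mathfrak p}$; this gives (ii)⇒(iii). Finally, (iii)⇒(i) because $c_{\mathfrak p}\neq1$.

Thus $c_{\mathfrak p}$ is a maximal proper element. It defines a point of $X$, which lies in $a$ exactly when (i) holds. By (ii), this point depends continuously on $\mathfrak p$. Let $K$ be the image of $S$; it is compact.

Some $b\Subset x$ belongs to $V$, so $x\in[K]$. If $a\in[K]$, then $a$ belongs to every $\mathfrak p\in S$. By the prime filter theorem, $a$ belongs to the filter generated by $V$, and hence to $U$. This proves Step 1.

If $x\not\le x'$, Step 1 with $U=L\setminus{\downarrow}x'$ produces a point in $x$ but not in $x'$. Hence $X$ is spatial, and so it is a regular Hausdorff space.

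*Step 2. Every point $p$ has a closed $k_\omega$ neighbourhood.*

Take $q:M\to L$ and its section $s$ as in the proof of Theorem B. By Lemma 8(2) there is $z\le s(1)$ with a countable neighbourhood base $(W_n)$ such that $p\in y:=q(z)$.

The Scott-open sets $s^{-1}W_n$ contain $1$. Every Scott-open $U\ni y$ contains one of them, since $W_n\subseteq q^{-1}U$ implies $s^{-1}W_n\subseteq U$. By Step 1, choose increasing compact sets $K_n$ with $[K_n]\subseteq s^{-1}W_n$. Then
$$\text{every Scott-open neighbourhood of } y \text{ contains some } [K_n].\tag{3}$$
For compact $C\subseteq y$, apply (3) to the Scott-open set $[C]$. Since $X$ is $T_1$, it follows that $C$ lies in some $K_n$.

Let $N\subseteq y$ be a closed neighbourhood of $p$. It is the union of the compact sets $N\cap K_n$. Suppose $F\subseteq N$ has closed intersection with each $K_n$, and let $t\in N\setminus F$. We find a neighbourhood of $t$ that misses $F$.

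Put $K_0'=\{t\}$ and $K_n'=K_n\cup\{t\}$ for $n\ge1$. Recursively choose open sets $G_n\subseteq X$, for $n\ge1$, such that
$$F\cap K'_n\subseteq G_1\cup\dots\cup G_n,\qquad \overline{G_n}\cap K'_{n-1}=\varnothing.$$
This is possible because $(F\cap K_n')\setminus\bigcup_{j<n}G_j$ and $K'_{n-1}$ are disjoint compact sets.

The opens $u_n=X\setminus\overline{G_n}$ all contain $t$, and by (3) they converge to $y$ in $\Sigma L$. By Lemma 7, some open neighbourhood of $t$ is contained in all but finitely many $u_n$. Intersecting it with the remaining $u_n$ gives a neighbourhood of $t$ that misses every $G_n$, and hence misses $F$. So $F$ is closed, and $N$ is a $k_\omega$ space.

*Step 3. The point $p$ has an open $k_\omega$ neighbourhood.*

The space $N$ is regular and Lindelöf, hence normal. Choose a continuous $f:N\to[0,1]$ with $f(p)=1$ that vanishes outside the interior of $N$ in $X$. Then $G=\{f>0\}$ is open in $X$.

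Being open in $N$, the space $G$ is the colimit of the locally compact spaces $G\cap K_n$. Every compact subset of $G$ lies in one of the compact sets $K_n\cap\{f\ge1/n\}$. Hence $G$ is the colimit of these sets, and it is $k_\omega$. ∎

## 6. A quasi-Polish algebra with pointless dual: proof of Theorem D

We construct a continuous closure operator on the compact subsets of a countable Polish space arranged in levels. The closure of a compact set reaches only one level lower than the set does. In contrast, an open set that is closed under the same rules must reach the bottom.

### The space

For $n,i\in\mathbb N$ and $0\le\ell\le n$, let
$$T(n,\ell,i)=\{(n,\ell,i,k):k\in\mathbb N\cup\{\omega\}\}$$
be a convergent sequence with limit $p(n,\ell,i)=(n,\ell,i,\omega)$. We call it a *column of level $\ell$*, and we call $p(n,\ell,i)$ its *tip*.

The space $Y$ consists of all the columns and two further points $o$ and $\infty$. The columns and $\{o\}$ are open subspaces. A neighbourhood base at $\infty$ is given by
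$$W_m=\{\infty\}\cup\bigcup\{\text{columns of level}\ge m\}.$$
The space $Y$ is the limit of the locally compact Polish spaces obtained by collapsing $W_m$ to a point. Hence $Y$ is Polish, and $\mathbb PY=\Sigma M$ with $M$ as in Lemma 8.

A compact set meets only finitely many columns of each level. Conversely, a set is compact if it contains $\infty$ and meets only finitely many columns of each level, each in a closed subset.

### The closure operator

Call $Z\subseteq Y$ *deductive* if it satisfies the following rules.

- **(R0)** $\infty\in Z$.
- **(R1)** If $p(n,0,0)\in Z$ for some $n$, then $o\in Z$.
- **(R2)** If $\ell<n$ and $k<\omega$, and both $(n,\ell+1,i,k)$ and $p(n,\ell+1,k)$ belong to $Z$, then $p(n,\ell,i)\in Z$.

Let $c(K)$ be the least deductive set containing $K$. The rules add only $\infty$, $o$ and tips. Consequently:

- **(a)** $p(n,\ell,i)\in c(K)$ iff either $p(n,\ell,i)\in K$, or $\ell<n$ and there is $k<\omega$ with $(n,\ell+1,i,k)\in K$ and $p(n,\ell+1,k)\in c(K)$.
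- **(b)** $o\in c(K)$ iff either $o\in K$, or $p(n,0,0)\in c(K)$ for some $n$.

**Lemma 11.** The operator $c$ is a continuous idempotent map $\mathbf KY\to\mathbf KY$.

*Proof.* Idempotence is clear. By (a), $p(n,\ell,i)$ can belong to $c(K)$ only if $K$ meets $T(n,\ell,i)$ or $T(n,\ell+1,i)$. So for compact $K$, only finitely many tips are added at each level, and $c(K)$ is compact.

The same observation gives local finiteness:

> **(LF)** For each compact $K$ and each $m$, there are a neighbourhood $\mathcal N$ of $K$ in $\mathbf KY$ and a finite set $E$ of tips such that, for $K'\in\mathcal N$, every tip of level at most $m$ in $c(K')$ lies in $E$.

Indeed, the union of those columns of level at most $m+1$ that miss $K$ is closed. Let $\mathcal N$ consist of the compact sets that avoid this union.

Next we show that
$$\mathcal O_t=\{K\in\mathbf KY:t\notin c(K)\}$$
is open whenever $t$ is a tip or $t=o$.

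For $t=p(n,\ell,i)$, fix $n$ and use downward induction on $\ell$. If $\ell=n$, then $\mathcal O_t=\{K:t\notin K\}$, which is open.

Let $\ell<n$ and $K\in\mathcal O_t$. By (LF), there are a neighbourhood $\mathcal N$ of $K$ and a finite set $J$ such that $p(n,\ell+1,k)\notin c(K')$ whenever $K'\in\mathcal N$ and $k\notin J$. For each $k\in J$, the condition
$$(n,\ell+1,i,k)\notin K'\quad\text{or}\quad K'\in\mathcal O_{p(n,\ell+1,k)}$$
is open in $K'$ by induction, and $K$ satisfies it by (a). These finitely many conditions, together with $K'\in\mathcal N$ and $t\notin K'$, define a neighbourhood of $K$. By (a), this neighbourhood is contained in $\mathcal O_t$.

For $t=o$, let $K\in\mathcal O_o$. By (LF), only finitely many tips $p(n,0,0)$ can occur in $c(K')$ for $K'$ near $K$. Excluding each of them from $c(K')$ is an open condition satisfied by $K$, and so is $o\notin K'$. By (b), $\mathcal O_o$ is open.

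Finally, suppose $c(K)\subseteq O$ with $O$ open in $Y$. Since $\infty\in O$, some $W_m$ is contained in $O$. Take $\mathcal N$ and $E$ from (LF) for this $m$. The conditions
$$K'\in\mathcal N,\qquad K'\subseteq O,\qquad K'\in\mathcal O_t\ \text{ for all } t\in(E\cup\{o\})\setminus O$$
define a neighbourhood of $K$ on which $c(K')\subseteq O$. ∎

Let $B$ be the image of $c$; it is a retract of $\mathbf KY$. Its specialisation order is reverse inclusion, its top element is $\{\infty\}$, and its binary meet is $c(K\cup K')$. Put
$$b=c(\{o\})=\{\infty,o\}.$$

**Lemma 12.** Every open filter $F$ of $B$ contains $b$.

*Proof.* Put $Z=\{y\in Y:c(\{y\})\in F\}$. This set is open by Lemma 11. It contains $\infty$, because $F$ contains the top element.

Suppose $y,y'\in Z$ and $t\in c(\{y,y'\})$. Then $c(\{t\})\ge c(\{y\})\wedge c(\{y'\})$ in $B$, so $t\in Z$. Hence $Z$ is deductive.

Choose $m$ with $W_m\subseteq Z$. Then $p(m,m,i)\in Z$ for all $i$. Suppose that $\ell<m$ and that $p(m,\ell+1,i)\in Z$ for all $i$. For each $i$, openness of $Z$ gives some $k<\omega$ with $(m,\ell+1,i,k)\in Z$. Since also $p(m,\ell+1,k)\in Z$, rule (R2) gives $p(m,\ell,i)\in Z$.

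By downward induction, $p(m,0,0)\in Z$. Rule (R1) gives $o\in Z$, which means that $b\in F$. ∎

### The algebra

Let
$$L=\{C\in\mathbf AB:b\in C\}.$$
The continuous map $C\mapsto C\cup{\downarrow}b$ retracts $\mathbf AB$ onto $L$. By functoriality, $\mathbf AB$ is a retract of $\mathbf{AK}Y$. By (F6) and (F2), $\mathbf{AK}Y$ is quasi-Polish and is the locale $\mathbb PY=\Sigma M$.

Thus $L$ is a quasi-Polish retract of $\Sigma M$. Its binary joins and meets are union and intersection, so it is distributive. By Lemma 9 it is a $\mathbb P$-algebra in $\mathcal C$. It is nontrivial, since its bottom element ${\downarrow}b$ omits $\{\infty\}$ and its top element is $B$.

Suppose the dual locale had a point. Then the frame $L$ would have a meet-prime element $C\ne B$. The set $F=B\setminus C$ is nonempty and open, hence upward closed. If $K,K'\in B$ and $K\wedge K'\in C$, then
$$({\downarrow}K\cup{\downarrow}b)\cap({\downarrow}K'\cup{\downarrow}b)={\downarrow}(K\wedge K')\cup{\downarrow}b\subseteq C,$$
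so primeness gives $K\in C$ or $K'\in C$. Hence $F$ is an open filter. It omits $b$, contradicting Lemma 12. This proves Theorem D. ∎
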